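# Tight Approximation Bounds for Capacitated Confluent Flows, Static and over Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flow to a sink is confluent if it uses an in-tree. We give an O(log κ)-approximation for routing the maximum demand confluently in a capacitated network with κ demands, under the no-bottleneck assumption. This is optimal unless P = NP. The previous bounds were O(log⁶ n) and O(log¹⁰ κ).

For confluent evacuation, we show that the time to evacuate everyone is NP-hard to approximate within n^{1−η}, for every η > 0. In contrast, any fixed fraction below 1 can be evacuated in O(log κ) times the optimum, which is again optimal. We also determine the approximability of confluent routing in rounds up to a factor log log κ, and prove n^{1−η}-hardness for single-source distribution network reconfiguration.

## 1. Introduction

### 1.1 The problems

A network is a digraph G with n nodes, a sink t, capacities c(e) > 0 and lengths ℓ(e) ≥ 0. There are κ ≥ 2 demands. Demand s has size d_s > 0 and sits at a node that can reach t. Several demands may share a node. We write d(S) for the total size of a set S. All data are rational and logarithms are binary.

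A *routing* of S is an in-tree rooted at t, along which each demand of S travels to t. Its *congestion* is the maximum ratio of load to capacity on an arc. Its *length* is the maximum length of the path of a demand in S. It is *feasible* if its congestion is at most 1. The *no-bottleneck assumption* (NBA) says that max d_s ≤ min c(e).

There are four static problems.

- **Throughput:** maximize d(S) over sets S with a feasible routing.
- **Profit:** the same, with an arbitrary nonnegative profit for each demand.
- **Rounds:** partition the demands into the fewest sets that have feasible routings.
- **Congestion:** route all demands with minimum congestion.

In a flow over time, c(e) bounds the rate at which flow enters e, and ℓ(e) is the transit time. Here κ is the number of sources. We use continuous time; the discrete model of [5] differs by rounding times to whole steps.

- **Quickest Flow:** deliver all demands along one in-tree in minimum time.
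- **Maximum Flow Over Time:** given sources with unlimited supply, deliver as much as possible along one in-tree by time T.

Our algorithms also handle undirected networks, by replacing each edge with two arcs. They handle node capacities by giving each arc the capacity of its tail.

### 1.2 Previous results

Confluent flows were introduced by Chen, Rajaraman and Sundaram [2]. For uniform capacities, Chen et al. [1] proved that the approximability of Congestion is logarithmic and gave a 3-approximation for Throughput.

For general capacities, Shepherd, Vetta and Wilfong [9] gave an O(log⁶ n)-approximation for Throughput under the NBA. Without the NBA they obtained a polylogarithmic approximation with congestion 2. Shepherd and Vetta [8] proved hardness log^{1−η} n under the NBA and n^{1/2−η} without it. They also proved n^{1/2−η}-hardness for a restricted variant of Congestion, in which each demand must fit on its path in the original capacities.

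Golin, Khodabande and Qin [5] gave a randomized O(log¹⁰ κ)-approximation for Throughput under the NBA. They proved Ω(log n)-hardness for both problems over time in directed networks. Their algorithms for these problems deliver an Ω(1/log² κ) fraction of the target amount, using O(log⁸ n) times the target time.

These are the best bounds we know of.

### 1.3 New results

All our algorithms are deterministic and run in time polynomial in the input size, 1/ε and 1/δ. For 0 < ε ≤ 1/2, put Λ = ε⁻¹ log(κ/ε).

**Theorem 1.** Let 0 < L ≤ ∞, and let D\* be the largest total size of a set that has a feasible routing of length at most L. One can find a routing of total size at least (1−ε)D\*, with congestion O(Λ) and length O(ΛL).

**Theorem 2 (static flows).**

- (a) Under the NBA, Throughput has an O(log κ)-approximation.
- (b) Without the NBA, for any 0 < δ ≤ 1, one can route total size Ω(δ/log κ)·OPT with congestion at most 1+δ.
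- (c) Under the NBA, Profit and Rounds have O(log² κ)-approximations.

**Theorem 3 (flows over time).**

- (a) In Quickest Flow, one can completely evacuate sources holding a 1−ε fraction of the supply in time O(Λ)·OPT.
- (b) In Maximum Flow Over Time, one can deliver the full optimum for horizon T by time O(T log κ).
- (c) Quickest Flow has a simple 2κ-approximation.

**Theorem 4 (hardness).** Fix η > 0. The following approximation factors are NP-hard to achieve.

- (a) n^{1−η} for Quickest Flow and for Congestion, in directed and in undirected networks. For Congestion this holds even under the NBA.
- (b) n^{1/4−η} for Maximum Flow Over Time in directed networks.
- (c) Some factor Ω(log² κ / log log κ) for Profit and for Rounds, in directed networks under the NBA.

Thus the exponent in Theorem 4(a) is optimal, and Theorem 2(c) is optimal up to O(log log κ). The factor log κ is optimal in Theorems 2(a) and 3(b), and in Theorem 3(a) for fixed ε. This last fact follows from the half-grid construction of [8, 5], which we reprove in Section 5.2.

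The reduction also settles a related problem. In *single-source distribution network reconfiguration*, one seeks a spanning tree of an undirected graph that minimizes Σ_e resistance(e)·load(e)². This problem has an O(n)-approximation [6]. Wallisch et al. [11] recently proved it APX-hard and gave an O(√n)-approximation for unit resistances.

**Corollary 5.** Single-source distribution network reconfiguration is NP-hard to approximate within n^{1−η}. With unit resistances it is NP-hard to approximate within n^{1/3−η}.

### 1.4 Method and credit

We start from a relaxation with one layer per capacity scale, as in [9, 5]. Those papers first make the flow confluent in the layered network, losing a polylogarithmic factor. They then resolve conflicts between the k layers by a proposal procedure, which keeps a 1/(2k−1) fraction of the demand. We replace both steps.

Section 2 rounds the relaxation with only a constant loss in capacity and no loss in value, by allowing two outgoing arcs per node and scale. It combines the doubling technique for unsplittable flows [10] with a procedure that moves demands along the flow and pairs them. Moving terminals along a flow is an idea from [3].

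Section 3 grows one tree backwards from the sink. It is in the spirit of the proposal procedure of [9], but a new rule and invariant lose only an O(k/α) fraction of the demand at congestion O(α).

The reductions use disjoint-paths instances as crossings, following [7, 8].

## 2. Rounding the relaxation to packets

Discard every demand that has no feasible routing of length at most L on its own. This is a shortest-path test. If no demand remains we are done. Otherwise D\* ≥ d_max, the largest remaining size. Discard also the demands smaller than εd_max/(4κ), which lowers the optimum by at most εD\*/4.

Scale sizes and capacities by a common factor, and round each size up to a power of two, d̂_s = 2^{i(s)}, so that min i(s) = 0. Let θ ∈ [1/2, 1] satisfy θd̂_s ≤ d_s for all s. The value θ = 1/2 always works, and only Theorem 2(b) needs a larger one.

Let k be the least integer with Σ d̂_s < 2^k, and put K = 2k. Then 2^k = O(κ²/ε), so K = O(log(κ/ε)).

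Finally, move each demand s to a new *private node*, also called s. Join it to the old location by one arc of length 0 and infinite capacity.

**Lemma 6.** One can find a set S₀ with d(S₀) ≥ (1−ε/2)D\* and, for each s ∈ S₀, a walk from s to t of length at most 8L/ε. Each step of each walk has a *level* in {0,…,K−1}, and the following hold.

- **(P1)** Levels never decrease along a walk.
- **(P2)** The walks that leave a node v at level h have total size at most w_h := 2^{⌊h/2⌋}. Each does so only once. From that step on they coincide, levels included.
- **(P3)** An arc used at level h has capacity at least θ·2^{⌈h/2⌉−1}. All steps of the walk of s have level at least 2i(s)+1.

**Proof.** Put γ = ε/(8L), with γ = 0 if L = ∞.

*The relaxation.* Take nodes (v,i) for v ∈ G and 0 ≤ i ≤ k, and identify all the nodes (t,i) with t. There are two kinds of arcs.

- *Up arcs* (v,i) → (v,i+1) are free and uncapacitated.
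- A *layer arc* (u,i) → (v,i) exists for each arc uv with c(uv) ≥ θ2^{i−1}. It costs γℓ(uv) per unit.

The layer arcs leaving (v,i) may carry at most 2^i in total. Demand s may send up to d̂_s units from (s, i(s)+1) to t, and earns d_s/d̂_s per unit. We maximize earnings minus cost. After splitting nodes, this is an ordinary minimum-cost flow problem.

Consider an optimal routing of the remaining demands, and let S\* be the set it routes. Let ŷ(e) be its load on a used arc e in rounded sizes. Put e in the layer i with 2^{i−1} ≤ ŷ(e) < 2^i. This layer arc exists because c(e) ≥ θŷ(e). Along the path of s, the layers are nondecreasing and at least i(s)+1. We thus obtain a solution of the relaxation of value at least

Σ_{s∈S\*} (d_s − εd̂_s/8) ≥ (1−ε/4)·d(S\*) ≥ (1−ε/2)D\*.  (1)

*The stages.* We run stages i = 0,…,k−1. At the start of stage i, each demand with i(s) < i has been accepted or rejected, and the others are undecided. The accepted demands are partitioned into *packets*, whose members move together. Each packet either has been delivered to t or has rounded size exactly 2^i.

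Let R_i be the following flow problem in the layered network. Undecided demands behave as before, and each undelivered packet at a node v must send 2^i units from (v,i). Define

Φ_i = opt(R_i) + Σ_{s accepted} (d_s − γ d̂_s · (distance travelled by s so far)).

R₀ is the original relaxation. We show that R_{i+1} is feasible and Φ_{i+1} ≥ Φ_i.

R_i uses only layers i and above, so all its supplies and finite capacities are multiples of 2^i. By flow integrality, it has an optimal solution consisting of paths that each carry 2^i units. There are fewer than 2^k such paths. We may assume that each projects to a simple path in G, since a repeated node can be shortcut by up arcs.

Each undelivered packet has one path. A demand with i(s) = i has one path or none. In the first case we accept it as a new packet, and in the second we reject it. We now move the packets in two phases.

*Phase 1.* Each packet moves along the part of its path that lies in layer i. These steps get level 2i. By the capacity constraint at (v,i), at most one packet leaves any node v.

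*Phase 2.* The remaining paths lie in layers i+1 and above. Using up arcs, any suffix of such a path that begins at a copy of v can be started from (v,i+1). In the rules below, “node” means a node of G. Declare all undelivered packets *active*, and apply the first applicable rule until no active packet remains.

1. An active packet at t is delivered. Two active packets at the same node are merged into one inactive packet, which keeps both paths.
2. If the node of an active packet lies on the path of no other active packet, the packet moves one arc along its path. This step gets level 2i+1.
3. Otherwise, the node of each active packet p lies on the path of another active packet σ(p), and is not the first node of that path. Choose a cycle of the map σ. Simultaneously give each packet p on this cycle the suffix of the path of σ(p) that starts at the node of p.

Rule 1 reduces the number of active packets. Rules 2 and 3 reduce the total number of arcs on their paths. Hence the phase takes polynomial time.

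After a packet leaves v by rule 2, the node v lies on no active path. Paths are only ever replaced by suffixes of active paths, so no packet leaves v again in this phase.

Now every undelivered packet has rounded size 2^{i+1} and owns two paths from its node. Together with the paths of the undecided demands, these form a feasible solution of R_{i+1}. The cost of each move was removed from the flow when the move was made, and rule 3 only deletes arcs. Thus Φ_{i+1} ≥ Φ_i.

*Conclusion.* No packet can have rounded size 2^k, so in the end all accepted demands are delivered. By (1),

Σ_{s accepted} (d_s − γ d̂_s · (length of the walk of s)) ≥ (1−ε/2)D\*.

A walk longer than 1/γ = 8L/ε contributes a negative term. Let S₀ consist of the other accepted demands. Then d(S₀) ≥ (1−ε/2)D\*.

Property (P1) is clear. Property (P2) holds because packets never split and each node is left at most once at each level. For (P3), steps of level h come from layers ⌈h/2⌉ and above, and s first moves in Phase 2 of stage i(s). ∎

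## 3. Growing one tree

The walks may leave a node by K different arcs, and we must choose one. Always choosing the highest level fails, because one heavy walk may cross, and so absorb, very many light ones. We therefore extend heavy branches gradually, and serve the light walks they cut before extending them further.

**Lemma 7.** Given the walks of Lemma 6 and any α ≥ 1, one can find a routing of a set S ⊆ S₀ such that:

1. d(S₀∖S) ≤ (K/α)·d(S);
2. the congestion is at most 80α;
3. each tree path is a concatenation of at most K pieces of the given walks;
4. each arc on the path of s ∈ S has capacity at least θd_s.

**Proof.** Write (v,h) for the step that leaves v at level h. By (P2), it determines the arc used and all later steps.

*Thresholds.* Put W_h = w₀ + … + w_h, so that W_h ≤ 4w_h. Starting from U_{−1} = 0, define

r_h = U_{h−1} + αW_h,  U_h = r_h + αw_h.

Then r₀ ≤ U₀ ≤ r₁ ≤ U₁ ≤ …, and U_h ≤ 5αW_h ≤ 20αw_h.

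*The algorithm.* We maintain an in-tree F rooted at t and labels λ(v). Initially F = {t} and λ(t) = ∞. Nodes outside F have label −1.

For u ∈ F, let F_u be the subtree rooted at u, and let load(u) be the total size of the demands whose private nodes lie in F_u. Put slack(u) = U_{λ(u)} − load(u), with slack(t) = ∞.

A step (v,h) is *covered* if h ≤ λ(v). A demand of S₀ is *waiting* if its private node is outside F. Its walk then starts with an uncovered step. Its *request* is the last step of the maximal uncovered initial part of its walk.

Suppose the request is (v,h) and leads to the node v′. We call v′ its *anchor*. Either v′ = t or the next step is covered, so (P1) gives

λ(v) < h ≤ λ(v′).  (2)

The request is *admissible* if every node on the tree path from v′ to t has slack at least r_h.

> While an admissible request exists, choose one, (v,h), of **lowest level**, and grant it: make its anchor the parent of v, and set λ(v) = h. If v was already in F, it brings its subtree along.

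Let S be the set of demands whose private nodes end up in F. Each grant raises a label, so each node receives at most K grants.

*Basic properties.* By (2), labels remain nondecreasing towards t. In particular, the anchor is never a descendant of v, so F remains a tree.

Slacks remain nonnegative. Indeed, after (v,h) is granted, load(v) is either its old value, which is at most U_{h−1}, or the size of one demand, which is at most w_h, or zero. In all cases load(v) ≤ r_h ≤ U_h, and the nodes from the anchor to t had room for r_h.

By (P3), the tree arc leaving a node of label h has capacity at least w_h/4. Its load is at most 20αw_h, which proves claim 2. Claim 4 follows from (P3) and the monotonicity of labels.

Suppose v has parent v′ and both have label h. The step after (v,h) was covered when (v,h) was granted. Its level is therefore exactly h, so it is (v′,h). Hence a stretch of a tree path with constant label is a piece of one walk. This proves claim 3.

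*The invariant.* Let N_h(u) be the total size of the waiting demands whose request has level h and anchor in F_u. By (2), N_h(u) = 0 for h > λ(u). We claim that at all times

**(I)** αN_h(u) ≤ U_{λ(u)} − r_h for all u ∈ F∖{t} and 0 ≤ h ≤ λ(u).

First we derive a consequence of (I).

**(J)** If no request of level h is admissible, and all nodes on the path from u to t have slack at least r_h, then αN_h(u) ≤ load(u).

To prove (J), consider a request counted in N_h(u). Some node z on the path from its anchor to t has slack less than r_h. This node lies in F_u∖{t} and has λ(z) ≥ h. By (I),

αN_h(z) ≤ U_{λ(z)} − r_h < load(z).

Among all nodes z obtained in this way, take those that are not proper descendants of another. Their subtrees are disjoint and contain the anchors of all the requests counted in N_h(u). Summing over them gives (J).

We now prove (I) by induction. It is vacuous initially. Suppose we grant (v,g) with anchor v′. The newly covered steps all have the form (v,j) with j ≤ g. A demand changes its request only if its uncovered initial part contains one of these steps. By (P2), such demands have total size at most W_g. Each of them either stops waiting or gets a request with anchor v and level at most g.

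Consequently N_h(u) can increase only if u = v or u lies on the path from v′ to t. There are three cases.

*Case h > g.* No request of level h is created. None is anchored in the moved subtree, whose labels were below g. So nothing increases.

*Case h = g.* After the grant, a request of level g anchored in F_v must be anchored at v, and its walk continues with (v,g). By (P2), the step after (v,g), if any, was already covered. So before the grant this demand had the request (v,g), with anchor v′. Hence N_g(u) does not increase for any u on the path from v′ to t. At v, property (P2) gives αN_g(v) ≤ αw_g = U_g − r_g.

*Case h < g.* Before the grant, αN_h(v) ≤ U_{g−1} − r_h. This follows from (I) if h ≤ λ(v). Otherwise N_h(v) = 0, which we also take as its value when v ∉ F. So after the grant,

αN_h(v) ≤ U_{g−1} − r_h + αW_g = r_g − r_h.  (3)

This proves (I) at v.

Now let u ≠ t lie on the path from v′ to t. The granted request was admissible and of lowest level, so (J) applied to u and h before the grant. It gave

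αN_h(u) ≤ load(u) ≤ U_{λ(u)} − r_g.

The grant increases αN_h(u) by at most the right side of (3). The result is at most U_{λ(u)} − r_h, which completes the proof of (I).

At termination no request is admissible. Applying (J) with u = t gives αN_h(t) ≤ d(S) for each of the K levels. Summing over the levels proves claim 1. ∎

## 4. The algorithms

**Proof of Theorem 1.** Apply Lemmas 6 and 7 with α = 2K/ε. Then

d(S) ≥ d(S₀)/(1+ε/2) ≥ (1−ε)D\*.

The congestion is at most 160K/ε, and the length is at most 8KL/ε. ∎

For Theorem 2 we need a standard greedy argument.

**Lemma 8.** Suppose a routing of S has congestion at most B, and each demand of S fits on its path on its own. Then one can find a subset of size at least d(S)/(2B+1) that is feasible on the same tree.

**Proof.** Scan S by decreasing size, and keep each demand that still fits. If s is refused, some arc e on its path has kept load y > c(e) − d_s ≥ 0. As y is positive, y ≥ d_s, and so y > c(e)/2.

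At the end, consider the arcs that are more than half full and have no other such arc between them and t. Each refused demand uses one of these arcs, and each kept demand uses at most one. The refused size is at most B times their total capacity, hence at most 2B times the kept size. ∎

**Proof of Theorem 2.** (a) Apply Theorem 1 with ε = 1/2 and L = ∞, and then Lemma 8.

(b) Split the demands into O(1/δ) classes, according to which interval [(1+δ)^j, (1+δ)^{j+1}) contains d_s/2^{⌊log d_s⌋}. Some class carries an Ω(δ) fraction of the optimum. Within class j, dividing all sizes and capacities by (1+δ)^{j+1} lets us take θ = 1/(1+δ) in Section 2.

Run Theorem 1 on each class as in (a). By Lemma 7(4), each routed demand fits on its path in the capacities (1+δ)c. Apply Lemma 8 with these capacities and return the best result.

(c) Let c_min be the least capacity. Any set of total size at most c_min has a feasible routing.

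For Rounds, let R be the optimum and apply (a) repeatedly. Each application removes an Ω(1/(R log κ)) fraction of the remaining size, which starts at no more than κc_min. After O(R log² κ) rounds, the remainder fits in one round.

For Profit, the demands of size at most c_min/κ form one feasible set. Let p_max be the largest profit. The demands of profit below p_max/(2κ) contribute at most half of the optimum. All other demands fall into O(log κ) classes, within which profit per unit size varies by a factor of at most 2. Apply (a) to each class and return the best set found. ∎

For flows over time we use three elementary facts. Here c(P) is the least capacity on the path P.

- **(T1)** If an in-tree delivers S by time T, then this routing of S has congestion at most T and length at most T.
- **(T2)** A routing with congestion B and length L delivers its demands by time B+L. To see this, send each s at rate d_s/B for B time units.
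- **(T3)** The most that a path P can deliver by time T is c(P)·max(0, T−ℓ(P)).

**Proof of Theorem 3.** We begin with (c). For each s, find a path P_s minimizing ℓ(P_s) + d_s/c(P_s), using one shortest-path computation per capacity value. Let T₀ be the largest of these minima. By (T3), T₀ ≤ OPT.

Process the demands by decreasing size, adding P_s up to its first node in the current tree. An arc added for s carries only demands no larger than d_s. So the congestion and the length are both at most κT₀, and (T2) gives time 2κT₀.

(a) For T = T₀, 2T₀, 4T₀, …, apply Theorem 1 with sizes d_s/T and L = T. Stop when the output contains a 1−ε fraction of the supply. By (T1), this happens with T ≤ 2·OPT. Then apply (T2).

(b) Let V be the most that a single source-to-sink path can deliver by time T. We may assume V > 0. Then OPT ≥ V, and in an optimal solution each source sends at most V.

Place 2κ demands of size V/(2κT) at each source. Round each source's optimal amount down to a multiple of V/(2κ). This loses at most V/2 in total, so (T1) gives D\* ≥ OPT/(2T) for L = T. Apply Theorem 1 with ε = 1/2, multiply the routed sizes by 4T, and use (T2). ∎

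## 5. Hardness

A *gadget* is a graph Z with terminals x, y, x′, y′, in which each edge is *wide* or *narrow*. It is *open* if it has node-disjoint paths from x to y and from x′ to y′, the first using only wide edges. Otherwise it is *closed*.

Deciding whether a gadget is open is NP-hard for undirected graphs [7]; see also [8, Section 2]. It is NP-hard for directed graphs even when all arcs are wide [4]. We may assume that each of the two paths exists on its own. Let p be the number of nodes and edges of Z.

### 5.1 A chain: Theorem 4(a) and Corollary 5

The idea is to send one heavy demand across a sequence of light ones. If it cannot pass them, it absorbs them, and it grows just fast enough to remain too large for each successive exit.

Let N ≥ 2 be a power of two and m = N log N. Put a_j = 2^{⌊(j−1)/N⌋} for 1 ≤ j ≤ m. Then a_j < N, and

N + a₁ + … + a_{j−1} ≥ N·a_j,  N + a₁ + … + a_m = N².  (4)

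Take copies Z₁,…,Z_m of Z. In Z_j, give wide edges capacity N and narrow edges capacity a_j. Add an edge y_j x_{j+1} of capacity N, where x_{m+1} = t, and an edge y′_j t of capacity a_j. In the directed case, orient these edges as written. Place a demand of size N at x₁ and a demand of size a_j at each x′_j.

**Lemma 9.** If Z is open, all demands can be routed with congestion 1. If Z is closed, every routing of all demands has congestion at least N.

**Proof.** If Z is open, use the two disjoint paths in each copy.

Suppose Z is closed and some routing has congestion below N. Let P be the tree path from x₁. We show by induction on j that P reaches x_j along the chain, and that the paths from x′₁,…,x′_{j−1} have joined it by then. This is trivial for j = 1.

Assume it for j. By (4), the load on P from x_j onwards is at least N·a_j. So from there P uses no edge of capacity a_j. It also cannot go back along the edge by which it arrived. It must therefore cross Z_j from x_j to y_j on wide edges, and continue to x_{j+1}.

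The path from x′_j first leaves Z_j at x_j, y_j or y′_j. In the first two cases it meets this part of P. In the third case it does so because Z is closed. This completes the induction.

The last edge of P thus carries N² and has capacity N, a contradiction. ∎

**Proof of Theorem 4(a).** The network has n = O(pN log N) nodes. If N is a sufficiently large polynomial in p, then N/2 > n^{1−η}. This proves the claim for Congestion. Splitting each demand into unit demands at the same node enforces the NBA and changes nothing else.

For Quickest Flow, give every edge length 1 and multiply the demands by n. By (T1) and (T2), the optimum is at most 2n if Z is open and at least Nn if Z is closed. ∎

**Proof of Corollary 5.** Take the component of t in the undirected chain, with t as the power source. Give edge e the resistance (N/c(e))², which is a positive integer.

If Z is open, extend the routing to a spanning tree. Its cost is at most nN². If Z is closed, every spanning tree has an edge of congestion at least N, and so costs at least N⁴. The ratio is N²/n = Ω(N/(p log N)).

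For unit resistances, replace each edge of resistance ρ by a path of ρ edges. The ratio is unchanged, and the number of nodes becomes O(p·Σ_j (N/a_j)²) = O(pN³). In both cases, take N to be a sufficiently large polynomial in p. ∎

### 5.2 The half-grid

From now on, Z is directed and all its arcs are wide. We build networks from directed paths called *lanes*. Two lanes *cross* by passing through a fresh copy of Z, one from x to y and the other from x′ to y′. Arcs inside the copy have length 0 and a capacity large enough never to matter. In our networks, no path can return to a crossing it has left.

If Z is open, all lanes can be followed without meeting at crossings. If Z is closed, confluence gives the following rule.

**(M)** If one tree path enters and leaves a crossing along the same lane, then every tree path entering that crossing merges with it.

The *half-grid* [8, 5] has positions (r,j) for 1 ≤ r ≤ j ≤ N. Lane r has capacity 1/r and starts at an entry node z_r. It runs along row r through (r,N), …, (r,r). It then runs down column r through (r−1,r), …, (1,r), and finally down to a common exit node. Lanes r < j cross at (r,j). Write H_N = 1 + 1/2 + … + 1/N.

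**Lemma 10 (after [8, 5]).** If Z is closed, then for every in-tree there are arcs of total capacity at most 2 that meet all tree paths through the half-grid.

**Proof.** We mark arcs in rounds r = 1, 2, …. A tree path from an entry node *survives* while it contains no marked arc. Round r finds a column n_r ≥ r such that afterwards no survivor visits (r,j) with j ≥ n_r. In particular, the path from z_r does not survive round r.

Suppose there are survivors before round r. They all start in rows r or higher, so each leaves row r downwards in some column. Let n_r be the largest such column, and let P be a survivor that uses it. For r > 1, the previous round implies n_r < n_{r−1}. Mark the downward arc leaving (r,n_r). If n_r > r, also mark the downward arc entering (r,n_r).

Suppose a path Q still survives and visits (r,j) with j ≥ n_r. Then Q enters (r,n_r) along the row. If P does so too, the two paths have merged. Otherwise P stays on lane n_r, and (M) applies. In both cases Q uses a marked arc, a contradiction.

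If there are ρ rounds, then n_r ≥ n_ρ ≥ ρ for all r. The marked capacity is at most ρ·(2/ρ) = 2. ∎

Take the exit as the sink, set all lengths to 0, put a demand of size 1/r at z_r, and let N = p. If Z is open, H_N units are delivered by time 1. If Z is closed, at most 2τ units are delivered by any time τ. So the factor log κ in Theorem 3(a) and (b) is necessary.

Splitting the demand at z_r into ⌈N/r⌉ equal parts enforces the NBA with κ ≤ N². The gap H_N/2 then shows that Theorem 2(a) is optimal.

### 5.3 Trunks and feeders: Theorem 4(b) and (c)

There are m groups. Group b has a *hub* h_b and a lane from h_b to t, called *trunk* b. It also has a *collector*, a subnetwork whose only exit is h_b. Finally, it has several *feeders*, which are lanes of capacity 1, each starting at its own source.

Each feeder of group b crosses trunks 1, …, b−1 in this order, and then enters collector b. Each trunk meets the feeders in order of decreasing group number.

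Given an in-tree, call a hub *straight* if it is in the tree and its tree path follows its trunk to t. The tree path from any other hub contains a feeder arc, which has capacity 1.

**Lemma 11.** If Z is closed, each tree path from a source of group b satisfies at least one of the following.

- (i) It passes through a hub that is not straight.
- (ii) It ends with the last arc of a trunk a < b.
- (iii) It passes through collector b and along trunk b, and b is the least index of a straight hub.

**Proof.** Until the path meets a hub, the group number of the feeders it meets never increases. During that time it also visits trunks 1, 2, 3, … without skipping any.

If it meets no hub, (ii) holds. Otherwise let h_a be its first hub, so that a ≤ b. If h_a is not straight, (i) holds. If h_a is straight and a < b, (ii) holds.

In the remaining case a = b, and the path entered a crossing on every trunk a′ < b. If h_{a′} were straight, then by (M) the path would have followed trunk a′ to t. So (iii) holds. ∎

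**Proof of Theorem 4(b).** Take m = N groups with N² feeders each, and give the trunks capacity N². Each collector consists of its hub alone. The first arc of a feeder of group b has length b. The last arc of trunk a has length N−a. All other lengths are 0, and T = N+1.

If Z is open, each source delivers one unit along a path of length N, for a total of N³.

Suppose Z is closed. Paths of type (i) deliver at most T per hub. Paths of type (ii) have length at least T and deliver nothing. Paths of type (iii) all come from one group, and each delivers at most one unit by (T3). The total is at most N(N+1) + N² ≤ 3N².

The gap is N/3, and n = O(pN⁴). Take N to be a sufficiently large polynomial in p. ∎

**Proof of Theorem 4(c).** Let N be the least power of two that is at least max(p,16). Put

q = log² N,  m = ⌊log N / log q⌋,  M_b = N·q^b.

Collector b is a half-grid with exit h_b and with capacities multiplied by M_b. Exactly ⌊M_b/r⌋ feeders end at its entry z_r. Trunk b has capacity M_b·H_N. Each source of group b holds one unit demand of profit 1/M_b.

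All capacities are at least 1, so the NBA holds. Since M_b ≤ N², the instance has polynomial size and log κ = Θ(log N).

If Z is open, all demands can be routed feasibly together. Their total profit is at least mH_N/2.

Suppose Z is closed, and consider any feasible routing.

- Type (i) accounts for at most one demand per hub, and so for profit at most m/N ≤ 1.
- Trunk a carries at most M_a·H_N demands of type (ii), each of profit at most 1/(qM_a). Over all trunks, this gives profit at most mH_N/q ≤ 1.
- Type (iii) involves a single group b. By Lemma 10, it accounts for at most 2M_b demands, and so for profit at most 2.

Every feasible set therefore has profit at most 4. The gap for Profit is mH_N/8 = Ω(log² κ / log log κ). The same instance needs one round if Z is open, and at least mH_N/8 rounds if Z is closed. ∎

## 6. Remaining gaps

A factor log log κ separates our bounds for Profit and Rounds. We have not determined the best exponent for Maximum Flow Over Time with an exact horizon. For reconfiguration with unit resistances, the exponent lies between 1/3 and 1/2.
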